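\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\let\ga=\gamma
\let\de=\delta
\let\si=\sigma
\let\eps=\varepsilon

\begin{document}

\title[Stress correlators in $\phi^4$ kinetic theory]{The Branch Cut of the Stress Correlator in Massless $\phi^4$ Kinetic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


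\begin{abstract}
We study the time correlations of the energy-momentum tensor for the linearized Boltzmann equation of a massless Bose gas with quartic interaction, keeping the full collision operator. At zero wave number we prove that the shear stress correlator has a cut along the whole negative imaginary frequency axis, as Moore predicted from numerical computations, and we find the sharp constant in its sub-exponential time decay. At wave number $k\neq0$ the correlators continue analytically across the real frequency axis away from the light cone $\omega=\pm k$. For almost every $k$ these two points are singular, and even the energy and momentum densities fail to decay exponentially. The proofs rest on complex Lorentz transformations and on estimates with critical momentum weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The model}
At leading order in the coupling constant $\lambda$, a hot massless scalar field with interaction $\lambda\phi^4/24$ is described by the relativistic Boltzmann equation for bosons \cite{JY,Moore},
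\begin{equation}\label{BE}
\partial_tF+\frac{p}{r}\cdot\nabla_xF=\frac{\kappa}{r}\int\big[F'F'_*(1+F)(1+F_*)-FF_*(1+F')(1+F'_*)\big]\,d\Omega\,,\qquad \kappa=\frac{\lambda^2}{1024\pi^5}\,.
\end{equation}
Here $F(t,x,p)$ is the occupation number, $p=(p_1,p_2,p_3)\in\R^3$ is the momentum and $r=p_0=|p|$ is the energy. Stars and primes indicate evaluation at the other momenta $p_*,p',p'_*$ of a collision. In terms of the Lorentz invariant measure $d\pi=dp/r$,
$$
d\Omega=\de(p+p_*-p'-p'_*)\,\de(r+r_*-r'-r'_*)\,d\pi_*\,d\pi'\,d\pi'_*\,.
$$

We take the temperature as the unit of energy and perturb the Planck distribution $n_B$:
$$
F=n_B+mf\,,\qquad n_B(r)=\frac1{e^r-1}\,,\qquad m(r)=\sqrt{n_B(1+n_B)}=\frac1{2\sinh(r/2)}\,.
$$
The terms of \eqref{BE} that are linear in $f$ give
\begin{equation}\label{LBE}
\partial_tf+\frac pr\cdot\nabla_xf+Lf=0\,,
\end{equation}
where $L$ is the non-negative self-adjoint operator on $L^2=L^2(\R^3,dp)$ associated with
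$$
\cQ(f,g)=\frac\kappa4\iint mm_*m'm'_*\,\Delta\Big(\frac fm\Big)\Delta\Big(\frac gm\Big)\,d\Omega\,d\pi\,,\qquad \Delta\chi=\chi+\chi_*-\chi'-\chi'_*\,.
$$
We write $\cQ(f)=\cQ(f,\bar f)$. The form domain is $\cD=\{f\in L^2:\cQ(f)<\infty\}$. It is dense (see section \ref{pre}), and the form is closed by Fatou's lemma.

The component $T^{ij}$ of the energy-momentum tensor corresponds to the function
\begin{equation}\label{psi}
\psi=m\,\frac{p_ip_j}{r}\,,\qquad 0\leq i,j\leq3\,.
\end{equation}
We call $\psi=mp_1p_2/r$ the \emph{shear stress}. Put $v=p_3/r$. The autocorrelation of $T^{ij}$ under \eqref{LBE} at the wave vector $(0,0,k)$, $k\in\R$, and its Laplace transform are
$$
\cC(t,k)=\big(e^{-t(L+ikv)}\psi,\psi\big)_{L^2}\,,\qquad G(z,k)=\big((z+L+ikv)^{-1}\psi,\psi\big)_{L^2}\,,\quad\re z>0\,.
$$
Up to normalization and contact terms, the retarded correlator at frequency $\omega$ is $\omega G(-i\omega,k)$. Thus real frequencies correspond to imaginary $z$, and the negative imaginary frequency axis corresponds to $z<0$. Our aim is to determine the singularities of $G$ and the resulting decay of $\cC$.

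\subsection{Main results}
We first fix some notation. The norm of $L^2$ is $\|\cdot\|$, and $[f,g]=\int fg\,dp$ is the bilinear pairing. We also use
$$
X=L^2(\R^3,d\pi)\,,\qquad \|f\|_\vartheta=\|e^{\vartheta r}f\|\,,\qquad \tn f^2=\cQ(f)+\int\min(1,r)^{3/4}|f|^2d\pi\,.
$$
A function is called \emph{odd} if it is odd in each of the variables $p_1$ and $p_2$, and $X_o$ is the space of odd functions in $X$. The symbol $\lesssim$ denotes an inequality up to a constant factor. The decay rates will be expressed through
$$
\ga=\frac{4\pi^4\kappa}{3}=\frac{\lambda^2}{768\pi}\,.
$$

If $\mu$ is the spectral measure of $L$ in the state $\psi$, then
$$
\cC(t,0)=\int e^{-Et}d\mu(E)\,,\qquad G(z,0)=\int\frac{d\mu(E)}{E+z}\,,\quad z\in\C\setminus(-\infty,0]\,.
$$

\begin{theorem}\label{thm1}
Let $\psi$ be the shear stress and $k=0$.
\begin{enumerate}
\item The measure $\mu$ is the sum of $\rho(E)\,dE$ and at most finitely many atoms in $(0,\infty)$. The density $\rho$ is real analytic on $(0,\infty)$ and is positive outside a discrete subset of $(0,\infty)$. Away from the atoms,
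$$
G(-E-i0,0)-G(-E+i0,0)=2\pi i\rho(E)\,.
$$
In particular, there is no point of $(-\infty,0]$ near which $G(\cdot,0)$ is the restriction of a meromorphic function.
\item We have
$$
\limsup_{t\to\infty}\ t^{-1/2}\log\cC(t,0)=-2\sqrt\ga\,.
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\psi$ be any of the functions \eqref{psi}.
\begin{enumerate}
\item For every $k\neq0$, $G(\cdot,k)$ extends holomorphically to a neighborhood of each point of $i\R\setminus\{\pm ik\}$.
\item For every $k\ne0$ and $0<\ga'<\ga$ there is a constant $C$ such that
$$
|\cC(t,k)|\leq Ce^{-2\sqrt{\ga't}}\,,\qquad t\geq0\,.
$$
Hence $G(\cdot,k)$ is smooth on $\{\re z\geq0\}$.
\item For almost every $k\in\R$, the Taylor series of $G(\cdot,k)$ at $z=\pm ik$ have radius of convergence zero, and
$$
\limsup_{t\to\infty}\ e^{t^s}|\cC(t,k)|=\infty\qquad\text{for all }s>1/2\,.
$$
\end{enumerate}
\end{theorem}

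\begin{remark}
We do not exclude atoms on top of the cut, we do not prove that the upper limit in Theorem \ref{thm1} is a limit, and we do not know whether the exceptional set of wave numbers in Theorem \ref{thm2} is empty. All statements concern the kinetic equation \eqref{LBE}, not the underlying field theory.
\end{remark}

\subsection{Review of previous works and significant points of the paper}
In strongly coupled plasmas with a holographic description, the retarded stress correlators are meromorphic and relaxation is governed by quasinormal modes \cite{KS}. It has been proposed to define the relaxation time of second order hydrodynamics by the pole nearest to the origin \cite{DNNR}. In free gauge theory, on the other hand, the correlators have cuts \cite{HK}. Which picture holds at weak but non-zero coupling is known as the question of ``poles or cuts''.

For relaxation time models the correlators are explicit. Romatschke \cite{Rom} treated a constant relaxation time. Kurkela and Wiedemann \cite{KW} let it grow with the momentum. They found branch points at $\omega=\pm k$, and a sub-exponential tail that eventually dominates the hydrodynamic modes. They expected these structures to persist for realistic collision operators. See \cite{Brants,GMS,Hu} for further work on such models.

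For the operator $L$ itself, the question was posed by Moore \cite{Moore}. He diagonalized $L$ numerically on spaces of dimension up to $20$, and inferred a cut along the negative imaginary frequency axis from the way the poles accumulate. Ochsenfeld and Schlichting \cite{OS} extended the numerical analysis to $k\neq0$, and \cite{YM} compares the discretized spectrum with that of gauge theory. The closest analytical results are for classical statistics. In that case Denicol and Noronha \cite{DN} diagonalized $rL$. Rocha, Danhoni, Ingles, Denicol and Noronha \cite{RDIDN} used this to give strong evidence for the cut at $k=0$, by truncation and by Trotter approximation. Gavassino \cite{Gav} proved that there is no spectral gap when the cross section vanishes at high energy. The absence of a gap does not distinguish a cut from an accumulating sequence of poles, nor does it show that the stress couples to the slow modes.

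The following points of the present paper deserve mention.
\begin{itemize}
\item Theorem \ref{thm1} proves Moore's prediction for the operator that he studied. As far as we know, this is the first proof of the cut for the full collision operator with Bose statistics.

\medskip
\item Theorem \ref{thm2} establishes the light cone singularities and the late time tail of \cite{KW} for the full operator, in the sound, shear and tensor channels. It applies in particular to the energy and momentum densities, for which the Navier--Stokes equations predict exponential decay at each $k\neq0$. It also shows that the non-analytic region below the segment $(-k,k)$, discussed in \cite{Brants,KW,OS}, is no obstacle to continuation through that segment.

\medskip
\item The integral part of $L$ is not a small perturbation of the collision frequency. At low energies both have the same scaling, because of the Bose factors. At high energies they have the same size on functions that decay like $\psi$, because a fast particle passes its stress on to two nearly collinear particles. The lower bounds therefore cannot be read off from the collision frequency, and they are the main difficulty.
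\end{itemize}

\subsection{Method of proof and plan of the paper}
The measure $d\Omega$ is covariant under boosts and dilations, so these transformations only change the velocity and the temperature of the equilibrium. We make their parameters complex, following the method of Aguilar and Combes \cite{AC} for Schr\"odinger operators. This continues $G$ across the spectrum. At $k=0$ it leaves two possibilities: either there is a cut, or $\psi$ is a finite sum of eigenfunctions.

The behavior on the light cone is governed by the iterates $(L+b)^{-n}\psi$, where $b$ is a multiple of $1-v$. We bound them from above with exponential weights. Such weights go back to Caflisch \cite{Caf} for soft potentials, and piecewise defined ones were used for the Landau equation by Wang and Wu \cite{WW}. For the lower bounds we show that, if the iterates were too small in $L^2$, they would have too light a tail relative to the critical weight $e^{r/2}$. Applying $L+b$ repeatedly, we would find that $\psi$ has a lighter tail than it has. For $b=1-v$ this step uses a discrete form of the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. This choice of $b$ corresponds to an imaginary wave number, and the two-constants theorem carries the conclusion over to almost every real one.

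Section \ref{pre} collects the properties of the collision operator. The correlators are studied away from the light cone in section \ref{away} and on the light cone in section \ref{on}, which ends with the proofs of the theorems. Sections \ref{kernel} and \ref{coer} contain the proofs of the four basic lemmas of section \ref{pre}.

\section{Preliminaries}\label{pre}
The operator $rL$ is the sum of a multiplication operator and an integral operator,
$$
h(r)=\frac\kappa m\int m_*m'm'_*\,d\Omega\,,\qquad Kf=\kappa\int\big(m'm'_*f_*-2m_*m'_*f'\big)\,d\Omega\,.
$$
The collision frequency is $\nu(r)=h(r)/r$. From $|\sinh(x+iy)|^2=\sinh^2x+\sin^2y$ we get
\begin{equation}\label{sector}
2^{-1/2}m(\re\zeta)\leq|m(\zeta)|\leq m(\re\zeta)\,,\qquad|\arg\zeta|\leq\pi/4\,.
\end{equation}

\begin{lemma}[Collision frequency]\label{freq}\
\begin{enumerate}[(i).]
\item The positive function $h$ extends to a bounded holomorphic function on $|\arg\zeta|<\pi/4$. Uniformly in $|\arg\zeta|\leq\pi/8$, it tends to a positive constant as $\zeta\to0$ and to $\ga$ as $\zeta\to\infty$.
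\item There is $c_0>0$ such that for all small $\tau>0$ and all $r>0$,
$$
|h(e^{i\tau}r)|\geq c_0\,,\qquad-\pi/4\leq\arg\nu(e^{i\tau}r)\leq-c_0\tau\,.
$$
\end{enumerate}
\end{lemma}

\begin{lemma}[Coercivity]\label{coercive}
We have $\Ker L=m\cdot\mathrm{span}\{1,p_0,p_1,p_2,p_3\}$. For each $f\in\cD$ there is $f_\circ\in\Ker L$ with $\tn{f-f_\circ}^2\lesssim\cQ(f)$. If $f\in\cD$ is odd, then $\|f\|_X^2\lesssim\cQ(f)$.
\end{lemma}

\begin{lemma}[The operator $K$ on $X$]\label{KX}
For $\theta\in\C$, $|\theta|\leq1/8$, let $K_\theta$ be obtained from $K$ by replacing $m(r)$ with $e^\theta m(e^\theta r)$. The operator norms below are taken on $X$.
\begin{enumerate}[(i).]
\item $\|K_\theta\|\lesssim1$. For every $R>0$, $K_\theta\one_{\{r\geq R\}}$ is compact and has norm $\lesssim R^{-1/2}$.
\item $\|\one_{\{r\leq\de\}}(K_\theta-K)\one_{\{r\leq\de\}}\|\to0$ as $\de\to0$.
\item For $r\leq1/4$ we have $\int_{r_*\geq1/4}m_*m'm'_*\,d\Omega\lesssim r^{-1/4}$.
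\end{enumerate}
\end{lemma}

At high energies we need the weights
\begin{equation}\label{weights}
w_{\si,l}=e^{r/2}(1+r)^{-\si}(1+y)^{-l}\,,\qquad W_\si(r)=\exp\int_0^{\min(r,R)}\Big(\frac12-\frac\si x\Big)_+dx\,,
\end{equation}
where $y=r-p_3=r(1-v)$ and $R>0$ is a truncation parameter.

\begin{lemma}[The operator $K$ with weights]\label{KW}\
\begin{enumerate}[(i).]
\item If $\eps>0$, $0\leq\vartheta\leq\frac12-\eps$, $r_1\geq2$ and $W=e^{\vartheta\min(r,R)}$, then $\|\one_{\{r\geq r_1\}}WKf\|\leq C_\eps r_1^{-1}\|Wf\|$.
\item If $\si\geq2$ and $l\geq0$, then $\|\one_{\{r\geq2\}}w_{\si,l}Kf\|\leq C_{\si,l}\|w_{\si,l}f\|$.
\item If $\si\geq4$, then $\|\one_{\{r\geq\si\}}W_\si Kf\|\leq C\si^{-1}\|W_\si f\|$, with $C$ independent of $\si$.
\end{enumerate}
None of the constants depends on $R$.
\end{lemma}

Lemmas \ref{KX} and \ref{KW} are proved in section \ref{kernel}, where the bounds are obtained with absolute values inside the integral defining $K$. Lemmas \ref{freq} and \ref{coercive} are proved in section \ref{coer}.

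The measure $d\Omega\,d\pi$ is invariant under $p\leftrightarrow p_*$, $p'\leftrightarrow p'_*$ and $(p,p_*)\leftrightarrow(p',p'_*)$. Hence $\cQ(f)\leq4\int h|f|^2d\pi$, and $\cD$ contains the dense set $X\cap L^2$. The same symmetry gives
$$
\cQ(f,g)=\int(hf+Kf)g\,d\pi
$$
if $f,g\in X$, or if $f\in\cD$ and $g\in L^2$ is supported in $\{r\geq2\}$. Thus
\begin{equation}\label{pointwise}
rLf=hf+Kf\quad\text{a.e. on }\{r\geq2\}\,,\qquad f\in D(L)\,.
\end{equation}
Moreover $A=h+K$ is bounded and self-adjoint on $X$, and by Lemma \ref{coercive} and density
\begin{equation}\label{Apos}
A\geq c_1>0\quad\text{on }X_o\,.
\end{equation}

For $\de\geq0$, let $\cB_\de$ be the set of functions $b=\alpha+\beta v$, $\alpha,\beta\in\C$, such that $\re b>0$ on $-1\leq v\leq1$ and $|b|_\infty:=\max_{|v|\leq1}|b|\geq\de$. Let $\cD'$ be the dual of $(\cD,\tn\cdot)$.

\begin{lemma}\label{res}
Let $b\in\cB_0$ and $\ell\in\cD'$. There is a unique $f\in\cD$ with
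$$
\cQ(f,g)+[bf,g]=\ell(g)\qquad\text{for all }g\in\cD\,,
$$
and the solution operator is holomorphic in $b$. If $b\in\cB_\de$ with $\de>0$, then $\tn f\leq C_\de\|\ell\|_{\cD'}$. If $f$ is odd, this bound also holds for $\de=0$.
\end{lemma}
\begin{proof}
Lemma \ref{coercive} and $\dim\Ker L<\infty$ give $\tn g^2\lesssim\cQ(g)+\|g\|^2$. So the first assertion follows from the Lax--Milgram theorem. Taking $g=\bar f$ and real parts, we get $\cQ(f)\leq\|\ell\|_{\cD'}\tn f$. By Lemma \ref{coercive} this settles the odd case.

Suppose that the bound fails for some $\de>0$. Then there are $b_n\in\cB_\de$ and solutions $f_n$ with $\tn{f_n}=1$ and $\ell_n\to0$. Since $\cQ(f_n)\to0$, a subsequence converges in $\tn\cdot$ to some $f_\circ\in\Ker L\setminus\{0\}$. We may assume that $b_n/|b_n|_\infty\to b_\circ\neq0$. For continuous $g$ with compact support in $\R^3\setminus\{0\}$, the equation gives $[b_nf_n,g]\to0$. Dividing by $|b_n|_\infty\geq\de$ we find $b_\circ f_\circ=0$. This is impossible, because $b_\circ\neq0$ almost everywhere.
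\end{proof}

\section{Correlators away from the light cone}\label{away}
For $\theta=(\theta_+,\theta_-)\in\R^2$ put $\theta_0=(\theta_++\theta_-)/2$, and let $\Lambda_\theta$ be the map
$$
r\pm p_3\mapsto e^{\theta_\pm}(r\pm p_3)\,,\qquad(p_1,p_2)\mapsto e^{\theta_0}(p_1,p_2)\,.
$$
It is a boost followed by the dilation $e^{\theta_0}$, so it multiplies each of $d\pi$ and $d\Omega$ by $e^{2\theta_0}$. The operator $U_\theta f=e^{\theta_0}f\circ\Lambda_\theta$ is unitary on $X$. Set
$$
r_\theta=\tfrac12e^{\theta_+}(r+p_3)+\tfrac12e^{\theta_-}(r-p_3)\,,\qquad m_\theta=e^{\theta_0}m(r_\theta)\,,\qquad\varphi_\theta=U_\theta(r\psi)=m_\theta\cdot(p_ip_j)\circ\Lambda_\theta\,.
$$
These functions extend holomorphically to the box $\Theta_\eps=\{\theta\in\C^2:|\re\theta_\pm|,|\im\theta_\pm|<\eps\}$. For small $\eps$ we have $|r_\theta-r|\leq r/4$, and \eqref{sector} gives
$$
|m_\theta|\lesssim m(r/2)\,,\qquad|\varphi_\theta|\lesssim r^2m(r/2)\,.
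$$

\subsection{Complex boosts: $k\neq0$}
\begin{proposition}\label{boost}
Let $k\neq0$ and $z_0\in i\R\setminus\{\pm ik\}$. Then $G(\cdot,k)$ extends holomorphically to a neighborhood of $z_0$.
\end{proposition}
\begin{proof}
\noindent\underline{\it Step 1: The deformed form.}
Let $\iota_\theta=m_\theta/m$ for $r\leq1$ and $\iota_\theta=1$ for $r>1$. Its modulus is bounded above and below. Define
$$
\cQ_\theta(f,g)=\frac\kappa4\iint m_\theta m_{\theta*}m'_\theta m'_{\theta*}\,\Delta\Big(\frac{\iota_\theta f}{m_\theta}\Big)\Delta\Big(\frac{\iota_\theta g}{m_\theta}\Big)\,d\Omega\,d\pi\,.
$$
We claim that the integral of the modulus of the integrand is $\lesssim\tn f\,\tn g$, uniformly on $\Theta_\eps$.

If $r+r_*\leq1$, all four energies are at most $1$. There $\iota_\theta f/m_\theta=f/m$ and $|m_\theta|\lesssim m$, so this part is $\lesssim\cQ(f)^{1/2}\cQ(g)^{1/2}$. For the other part, by the Cauchy--Schwarz inequality and symmetry it suffices to show that
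\begin{equation}\label{Htheta}
\frac1{|m_\theta|}\int_{r+r_*>1}|m_{\theta*}m'_\theta m'_{\theta*}|\,d\Omega\lesssim\min(1,r)^{3/4}\,.
\end{equation}
We have $\re r_\theta=r_{\tilde\theta}$, where $\tilde\theta\in\R^2$ is given by $e^{\tilde\theta_\pm}=\re e^{\theta_\pm}$. By \eqref{sector} and the change of variables $\Lambda_{\tilde\theta}$, the left side of \eqref{Htheta} is $\lesssim h(r_{\tilde\theta})\lesssim1$. For $r\leq1/2$ it is
$$
\lesssim r\int_{r_*\geq1/2}m(r_*/2)m(r'/2)m(r'_*/2)\,d\Omega\lesssim r^{3/4}\,,
$$
by scaling and Lemma \ref{KX}(iii). The claim follows. By Cauchy's formula and Fubini's theorem, $\cQ_\theta$ is holomorphic in $\theta$.

\noindent\underline{\it Step 2: Real $\theta$.}
For real $\theta\in\Theta_\eps$ put $f^\theta=U_\theta^{-1}(\iota_\theta f)$. A change of variables gives
$$
\cQ(f^\theta,g^\theta)=\cQ_\theta(f,g)\,,\qquad[(z+ikv)f^\theta,g^\theta]=[b_\theta\iota_\theta^2f,g]\,,\qquad[\psi,g^\theta]=\ell_\theta(g)\,,
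$$
where
$$
b_\theta=\tfrac12(z+ik)e^{\theta_+}(1+v)+\tfrac12(z-ik)e^{\theta_-}(1-v)\,,\qquad\ell_\theta(g)=\int\varphi_\theta\iota_\theta g\,d\pi\,.
$$
The map $f\mapsto f^\theta$ is a bijection of $L^2$, and by Step 1 it maps $\cD$ into $\cD$. Conversely, let $f^\theta\in\cD$. The part $r+r_*\leq1$ of $\cQ(f)$ is $\lesssim\cQ(f^\theta)$. The other part is finite by \eqref{Htheta} at $\theta=0$, since $\tn{f^\theta}<\infty$ and $r_\theta$ is comparable to $r$. So the map is a bijection of $\cD$. Consequently, for $\re z>0$ we have $G(z,k)=\ell_\theta(f)$, where $f\in\cD$ solves
\begin{equation}\label{deformed}
\cQ_\theta(f,g)+[b_\theta\iota_\theta^2f,g]=\ell_\theta(g)\qquad\text{for all }g\in\cD\,.
\end{equation}

\noindent\underline{\it Step 3: Complex $\theta$.}
Let $\mathcal O$ be the set of $(z,\theta)$ with $|z-z_0|<1$, $\theta\in\Theta_\eps$ and $\re\big((z\pm ik)e^{\theta_\pm}\big)>0$ for both signs. On $\mathcal O$ we have $b_\theta\in\cB_{|k|/2}$, and $\ell_\theta\in\cD'$ is holomorphic. The form
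$$
\cQ_\theta(f,g)-\cQ(f,g)+[b_\theta(\iota_\theta^2-1)f,g]
$$
is bounded for $\tn\cdot$, is holomorphic in $\theta\in\Theta_\eps$ and vanishes at $\theta=0$. Its norm is therefore $O(|\theta|)$, uniformly for $|z-z_0|<1$. After decreasing $\eps$, Lemma \ref{res} and a Neumann series show that \eqref{deformed} has a unique solution for $(z,\theta)\in\mathcal O$, and that $\mathcal G(z,\theta)=\ell_\theta(f)$ is holomorphic on $\mathcal O$.

If $\re z>0$ and $|z-z_0|<1$, the set $\{\theta:(z,\theta)\in\mathcal O\}$ is convex and contains the real points of $\Theta_\eps$. By Step 2, $\mathcal G(z,\theta)=G(z,k)$ on all of this set. The numbers $z_0\pm ik$ are imaginary and non-zero, so there is an imaginary $\theta^*$ with $(z_0,\theta^*)\in\mathcal O$. Then $\mathcal G(\cdot,\theta^*)$ is the required extension.
\end{proof}

\subsection{Complex dilations: $k=0$}
\begin{proposition}\label{dilation}
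Let $\psi$ be the shear stress. For small $\tau>0$, $G(\cdot,0)$ continues meromorphically from the lower half plane to the sector
$$
\Sigma=\{z:-\pi-c_0\tau<\arg z<\pi/4\}\,,
$$
and the continuation has only finitely many poles on the ray $\arg z=-\pi$.
\end{proposition}
\begin{proof}
We work on $X_o$ and take $\theta_+=\theta_-=\theta$. Put $h_\theta=h(e^\theta r)$ and $A_\theta=h_\theta+K_\theta$. By Lemmas \ref{freq} and \ref{KX}, this is a bounded holomorphic family near $\theta=0$. It equals $U_\theta AU_\theta^{-1}$ for real $\theta$. By \eqref{Apos}, $\re A_\theta\geq c_1/2$ for small $\theta$. Hence
\begin{equation}\label{Gdil}
\int\varphi_\theta\,(A_\theta+ze^\theta r)^{-1}\varphi_\theta\,d\pi
\end{equation}
is holomorphic for small $\theta$ and $|\arg z|<\pi/4$. The function $f=(z+L)^{-1}\psi$ lies in $X_o$ by Lemma \ref{coercive}, and it solves $(A+zr)f=r\psi$. So \eqref{Gdil} equals $G(z,0)$ for real $\theta$, and therefore for all small $\theta$. From now on $\theta=i\tau$.

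By Lemma \ref{freq}(ii), on each closed subsector of $\Sigma$,
$$
|h_\theta+ze^\theta r|=r\,|\nu(e^\theta r)+z|\gtrsim1+|z|r\,.
$$
Thus $S_z=h_\theta/(h_\theta+ze^\theta r)$ is a holomorphic family of bounded multipliers, with $|1-S_z|\lesssim\min(1,|z|r)$. It maps $X_o$ bijectively onto $\{f\in X_o:rf\in X_o\}$, and
$$
T(z):=(A_\theta+ze^\theta r)S_z=A_\theta-K_\theta(1-S_z)\,.
$$
Splitting at $r=R$ and using Lemma \ref{KX}(i), we see that $K_\theta(1-S_z)$ is the sum of an operator of norm $\lesssim|z|R$ and a compact operator of norm $\lesssim R^{-1/2}$. Since $R$ is arbitrary, $K_\theta(1-S_z)$ is compact, and it tends to $0$ as $z\to0$ in a closed subsector. So $T(z)$ is invertible for small $z$ in such a subsector. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $T(z)^{-1}$ is meromorphic on $\Sigma$. Then $\int\varphi_\theta S_zT(z)^{-1}\varphi_\theta\,d\pi$ is the continuation, and its poles on the ray do not accumulate at $0$.

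Suppose that there are poles $-E_n$ with $E_n\to\infty$. Then there are $f_n\in X_o$ with $\|f_n\|_X=1$ and $A_\theta f_n=E_ne^{i\tau}rf_n$. Taking the inner product with $f_n$, we get
$$
\int r|f_n|^2d\pi\lesssim E_n^{-1}\,,\qquad\im\big(e^{-i\tau}(A_\theta f_n,f_n)_X\big)=0\,.
$$
The first relation shows that $\|\one_{\{r>\de\}}f_n\|_X\to0$ for every $\de>0$. By Lemmas \ref{freq}(i) and \ref{KX}(ii), $((A_\theta-A)f_n,f_n)_X\to0$. The second relation now gives $(Af_n,f_n)_X\sin\tau\to0$, which contradicts \eqref{Apos}.
\end{proof}

\section{Correlators on the light cone}\label{on}
In this section either $\de>0$, or $\de=0$ and $\psi$ is the shear stress. In the second case the resolvents act on odd functions only. For $b\in\cB_\de$ put
$$
B_b=(L+b)^{-1}\,,\qquad M_n(b)=[B_b^n\psi,\psi]=[B_b^j\psi,B_b^{n-j}\psi]\,,\quad0\leq j\leq n\,.
$$
If $\re z>0$, then $z+ikv\in\cB_{|k|}$ and
\begin{equation}\label{moments}
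M_{n+1}(z+ikv)=\frac{(-1)^n}{n!}\partial_z^nG(z,k)=\frac1{n!}\int_0^\infty t^ne^{-zt}\,\cC(t,k)\,dt\,.
\end{equation}

\subsection{Weighted estimates: upper bounds}
\begin{proposition}\label{upper}
Let $0<\ga'<\ga$.
\begin{enumerate}[(i).]
\item Each map $b\mapsto B_b^n\psi\in L^2$ extends continuously to the closure of $\cB_\de$. There $|M_n(b)|\leq Cn!\,(\ga')^{-n}$, with $C$ independent of $b$ and $n$.
\item If $k\neq0$, or if $k=0$ and $\psi$ is the shear stress, then $|\cC(t,k)|\leq Ce^{-2\sqrt{\ga't}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a small $\eps>0$ and let $\eps\leq\vartheta\leq\frac12-\eps$. For $f=B_bg$, \eqref{pointwise} reads
$$
(h+rb)f=rg-Kf\quad\text{on }\{r\geq2\}\,,\qquad\text{where }|h+rb|\geq\max(h,r|b|)\,.
$$
Choose $r_1=r_1(\eps)$ so large that $h\geq\ga/(1+\eps)$ for $r\geq r_1$, and that the term $Kf$ can be absorbed by means of Lemma \ref{KW}(i) at the cost of a factor $1+\eps$. Letting $R\to\infty$ in the weight, we obtain
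\begin{equation}\label{absorb}
\|f\|_\vartheta\leq C\|\one_{\{r\leq r_1\}}f\|+(1+\eps)\Big\|\one_{\{r>r_1\}}\frac{rg}{h+rb}\Big\|_\vartheta\,.
\end{equation}
By Lemma \ref{res} with $\ell=[g,\cdot]$, the first term is $\lesssim\|g\|_\eps$. Since $re^{-\eta r}\leq1/(e\eta)$,
\begin{equation}\label{onestep}
\|B_bg\|_\vartheta\leq\Big(\frac{(1+\eps)^2}{\ga e\eta}+C\Big)\|g\|_{\vartheta+\eta}\,,\qquad\eta>0\,.
\end{equation}
We apply this $n$ times with $\eta=(\frac12-2\eps)/n$. We use $(an+C)^n\leq e^{C/a}(an)^n$ and $(n/e)^n\leq n!$. For any given $\ga''\in(\ga',\ga)$ and small $\eps$, the result is
$$
\|B_b^ng\|\lesssim(2/\ga'')^n\,n!\,\|g\|_{1/2-\eps}\,.
$$
Take $g=B_b\psi$, and note that $\lfloor n/2\rfloor!\,\lceil n/2\rceil!\leq(n+1)2^{-n}n!$. This gives
\begin{equation}\label{Mn}
|M_n(b)|\lesssim n!\,(\ga')^{-n}\|B_b\psi\|_{1/2-\eps}^2\,,\qquad n\geq2\,.
\end{equation}
The last norm is bounded by \eqref{onestep}, because $\|\psi\|_\vartheta<\infty$ for all $\vartheta<\frac12$. The resolvent identity and \eqref{onestep} show that $b\mapsto B_b^n\psi$ is Lipschitz on $\cB_\de$. This proves (i).

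Now let $b=z+ikv$ with $\re z>0$. If $|z|\geq2|k|$, then $|b|\geq|z|/2$, and $\|B_b\|\leq2/|z|$ since $L\geq0$. So \eqref{absorb} gives $\|B_b\psi\|_{1/2-\eps}\lesssim(1+|z|)^{-1}$. We insert this in \eqref{Mn}, invert the Laplace transform \eqref{moments} on a vertical line, and let $\re z\to0$. We get
$$
t^n|\cC(t,k)|\lesssim n!\,(n+1)!\,(\ga')^{-n}\,,\qquad n\geq1\,.
$$
For large $t$, the choice $n=\lfloor\sqrt{\ga't}\rfloor$ gives $|\cC(t,k)|\lesssim te^{-2\sqrt{\ga't}}$. As $\cC$ is bounded and $\ga'<\ga$ is arbitrary, (ii) follows.
\end{proof}

In the cases covered by (ii), formula \eqref{moments} therefore remains valid for $\re z=0$.

\subsection{Weighted estimates: lower bounds}
We consider two boundary values of $b$: either $b=0$ and $\psi$ is the shear stress, or $b=1-v$ and $\psi$ is arbitrary. Let $f_n=B_b^n\psi$ be given by Proposition \ref{upper}. These functions are real. Since $L$ is closed,
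\begin{equation}\label{chain}
f_{n+1}\in D(L)\,,\qquad(L+b)f_{n+1}=f_n\,,\qquad\|f_n\|^2=M_{2n}(b)\,.
\end{equation}
Let $Y_{\si,l}=\{f\in L^2:w_{\si,l}f\in L^2\}$.

\begin{lemma}\label{tail}
For every $J\geq0$ we have $f_J\notin Y_{J+1,0}$.
\end{lemma}
\begin{proof}
On $\{r\geq2\}$ we have $rf_n=(h+K+rb)f_{n+1}$, with $0\leq rb\leq y$. By Lemma \ref{KW}(ii), if $\si\geq1$ and $f_{n+1}\in Y_{\si+1,l}$, then $f_n\in Y_{\si,l+1}$. So $f_J\in Y_{J+1,0}$ would imply $\psi\in Y_{1,J}$.

Let $\phi$ be the azimuthal angle. Then $dp=r\,dr\,dy\,d\phi$ and $p_1^2+p_2^2=y(2r-y)$. On the set where $r\geq4$, $1\leq y\leq2$ and $\pi/6\leq\phi\leq\pi/3$, each of $p_0,\dots,p_3$ is $\gtrsim\sqrt r$. Hence $e^{r/2}\psi\gtrsim1$ there, and $\|w_{1,J}\psi\|^2\gtrsim\int_4^\infty dr/r=\infty$.
\end{proof}

The following properties of the weights $W_\si$ are immediate from \eqref{weights}:
\begin{equation}\label{Wprop}
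\begin{aligned}
&W_\si=1\ \text{ if }\hat r\leq2\si\,,\qquad W_\si=(2\si/e)^\si e^{\hat r/2}\hat r^{-\si}\ \text{ if }\hat r\geq2\si\,,\qquad\text{where }\hat r=\min(r,R)\,,\\
&W_\si\leq\Big(\frac r{2\si}\Big)^aW_{\si+a}\ \text{ if }r\geq2\si\text{ and }a>0\,.
\end{aligned}
\end{equation}
For $f\in L^2$ the norm $\|W_\si f\|$ is finite and non-decreasing in $R$. It stays bounded as $R\to\infty$ exactly when $f\in Y_{\si,0}$.

\begin{proposition}\label{lower0}
Let $b=0$, let $\psi$ be the shear stress, and let $\ga'>\ga$. Then there is no constant $C$ such that $\|f_n\|\leq C(2/\ga')^nn!$ for all $n$.
\end{proposition}
\begin{proof}
Suppose that there is one, and fix $\ga''\in(\ga,\ga')$. By \eqref{Wprop}, \eqref{pointwise} and Lemmas \ref{freq}(i) and \ref{KW}(iii), there is $\si_0\geq4$ such that for all $\si\geq\si_0$, all $j$ and all $R$,
$$
\|W_\si f_j\|\leq\|f_j\|+\frac1{2\si}\big\|\one_{\{r\geq2\si\}}W_{\si+1}(h+K)f_{j+1}\big\|\leq\|f_j\|+\frac{\ga''}{2\si}\|W_{\si+1}f_{j+1}\|\,.
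$$
We iterate this inequality until $2\si\geq R$, at which point the weight is identically $1$. This yields
$$
\|W_{\si_0}f_J\|\leq\sum_{n\geq0}\frac{(\ga''/2)^n}{n!}\|f_{J+n}\|\leq C\Big(\frac2{\ga'}\Big)^J\sum_{n\geq0}\Big(\frac{\ga''}{\ga'}\Big)^n\frac{(J+n)!}{n!}<\infty\,,
$$
uniformly in $R$. So $f_J\in Y_{\si_0,0}$ for every $J$. For $J\geq\si_0$ this contradicts Lemma \ref{tail}.
\end{proof}

For $b=1-v$ the multiplier $h+rb$ is unbounded, and this recursion is not available. We use the symmetry of $L+b$ in its place.

\begin{proposition}\label{lower1}
Let $b=1-v$ and $0<\eps<1$. Then there is no constant $C$ such that $|M_n(b)|\leq C^{n+1}(n!)^{1-\eps}$ for all $n$.
\end{proposition}
\begin{proof}
Suppose that there is one. By \eqref{chain} and $(2n)!\leq4^n(n!)^2$, we have $\|f_n\|\leq C^{n+1}(n!)^{1-\eps}$ with a new $C$. Fix $a\in(1-\eps,1)$ and set
$$
\si_j=4+aj\,,\qquad D_j=(2\si_j/e)^{\si_j}\,,\qquad V_j=W_{\si_j}/D_j\,,\qquad N_j=\|V_jf_j\|>0\,.
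$$
For $j\geq1$ let $\eta_j=eD_j^{-1}\max_{|i-j|\leq1}\|f_i\|$. These numbers do not depend on $R$. Since $D_j\geq c^j(j!)^a$ for some $c>0$, they decay faster than every geometric sequence.

\noindent\underline{\it Step 1: Approximate logarithmic convexity.}
We claim that, with $C_1$ independent of $j$ and $R$,
\begin{equation}\label{logconv}
N_j^2\leq N_{j-1}N_{j+1}+\beta_jN_jN_{j+1}+\eta_j^2\,,\qquad\beta_j=C_1\si_j^{a-2}\,,\quad j\geq1\,.
\end{equation}
Write $V_j^2=D_j^{-2}+d_j$. Then $0\leq d_j\leq V_j^2$, and $d_j$ is bounded and supported in $\{r\geq2\si_j\}$. By \eqref{chain},
\begin{align*}
N_j^2-[V_j^2f_{j+1},f_{j-1}]&=[V_j^2f_j,(L+b)f_{j+1}]-[V_j^2f_{j+1},(L+b)f_j]\\
&=\int\frac{d_j}r\,\big(f_jKf_{j+1}-f_{j+1}Kf_j\big)\,dp\,.
\end{align*}
Here the constant $D_j^{-2}$ dropped out because $L+b$ is symmetric, and we used \eqref{pointwise}.

We have $D_{j+1}/D_j\leq(2\si_{j+1})^a$. So \eqref{Wprop} gives $V_j/r\lesssim r^{a-1}V_{j+1}\leq\si_j^{a-1}V_{j+1}$ for $r\geq2\si_j$. The last integral is thus bounded by a constant times
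$$
\si_j^{a-1}\Big(N_j\big\|\one_{\{r\geq2\si_j\}}V_{j+1}Kf_{j+1}\big\|+N_{j+1}\big\|\one_{\{r\geq2\si_j\}}V_jKf_j\big\|\Big)\lesssim\si_j^{a-2}N_jN_{j+1}\,,
$$
by Lemma \ref{KW}(iii). Where $\hat r\geq2\si_{j+1}$ we have $V_j^2=V_{j-1}V_{j+1}$, and elsewhere $V_j\leq e/D_j$. Hence $[V_j^2f_{j+1},f_{j-1}]\leq N_{j-1}N_{j+1}+\eta_j^2$, and \eqref{logconv} follows.

\noindent\underline{\it Step 2: Induction.}
Since $a<1$, the number
$$
q=\Big(1+\sum_{j\geq1}\beta_j\Big)\prod_{j\geq1}(1-4^{-j})^{-1}
$$
is finite. As $\psi\in Y_{4,0}$, $N_0$ is bounded in $R$. For large $j$ we have $\si_j\leq j+1$, so $N_j$ is unbounded in $R$ by Lemma \ref{tail}. Let $J\geq1$ be the first index for which $N_J$ is unbounded. Fix $R$ so large that
$$
N_J\geq N_{J-1}\,,\qquad N_J\geq\sup_{j\geq1}(2q)^j\eta_j\,.
$$

We claim that $N_j\geq2^j\eta_j$ for all $j\geq J$. This holds for $j=J$. Suppose that it holds for $J\leq j\leq n$, and put $q_j=N_j/N_{j+1}$. For these $j$, \eqref{logconv} gives
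$$
(1-4^{-j})\,q_j\leq q_{j-1}+\beta_j\,.
$$
Since $q_{J-1}\leq1$, we get $q_j\leq q$ for $J\leq j\leq n$. Therefore $N_{n+1}\geq q^{-n-1}N_J\geq2^{n+1}\eta_{n+1}$, which proves the claim.

However, as soon as $2\si_j\geq R$ we have $N_j=\|f_j\|/D_j<\eta_j$. This is a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with (2). By Proposition \ref{upper}, the upper limit is at most $-2\sqrt\ga$. If it were smaller, then $\cC(t,0)\lesssim e^{-2\sqrt{\ga't}}$ for some $\ga'>\ga$. By \eqref{moments} at $z=0$ and \eqref{chain}, for $n\geq1$,
$$
\|f_n\|^2\lesssim\int_0^\infty\frac{t^{2n-1}e^{-2\sqrt{\ga't}}}{(2n-1)!}\,dt=\frac{(4n)!}{(2n)!\,(4\ga')^{2n}}\leq\Big(\frac2{\ga'}\Big)^{2n}(n!)^2\,.
$$
This contradicts Proposition \ref{lower0}.

For (1), let $G^-$ be the continuation given by Proposition \ref{dilation}. By the Stieltjes inversion formula, on every interval of $(0,\infty)$ where $G^-(-E)$ has no pole, $\mu$ has the real analytic density
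$$
\rho(E)=\pi^{-1}\im G^-(-E)\,,
$$
and the jump relation holds. If $-E_0$ is a pole, then $-i\eta\,G(-E_0-i\eta,0)\to\mu(\{E_0\})$ as $\eta\downarrow0$. So the pole is simple and its residue is the real number $\mu(\{E_0\})$. Hence $\rho$ extends analytically through $E_0$. There are finitely many such poles. Also $\mu(\{0\})=0$, since $\psi\perp\Ker L$.

If $\rho$ vanished identically, $\cC(t,0)$ would decay exponentially, contrary to (2). So the zeros of the non-negative analytic function $\rho$ are isolated in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Parts (1) and (2) are Propositions \ref{boost} and \ref{upper}. For (3), note that $z+ikv=-ik(1-v)$ at $z=-ik$. For integers $N\geq2$ consider the closed sets
$$
Z_N=\big\{k:\ 1/N\leq|k|\leq N\,,\ |M_n(-ik(1-v))|\leq N^{n+1}(n!)^{1-1/N}\text{ for all }n\big\}\,.
$$
Suppose that some $Z_N$ has positive measure. Let
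$$
\mathcal U=\{c\in\C:\ \re c>0\,,\ 1/(2N)<|c|<2N\}\,.
$$
The set $-iZ_N$ has positive length in the straight part of $\partial\mathcal U$. So its harmonic measure $\varpi$, seen from $c=1$, is positive. By Proposition \ref{upper}, the function $c\mapsto M_n(c(1-v))$ is continuous on $\overline{\mathcal U}$ and bounded by $C^{n+1}n!$. It is holomorphic in $\mathcal U$, being the uniform limit of $M_n(\eta+c(1-v))$ as $\eta\downarrow0$. The two-constants theorem \cite[Section 4.3]{Ran} gives
$$
|M_n(1-v)|\leq\big(N^{n+1}(n!)^{1-1/N}\big)^\varpi\big(C^{n+1}n!\big)^{1-\varpi}\,.
$$
This contradicts Proposition \ref{lower1} with $\eps=\varpi/N$. Thus $Z=\bigcup_NZ_N$ is a null set.

Let $k\neq0$. If the Taylor series of $G(\cdot,k)$ at $-ik$ has a positive radius of convergence, then $k\in Z$ by \eqref{moments}. If $|\cC(t,k)|\lesssim e^{-t^s}$ for some $s>1/2$, then
$$
|M_{n+1}(-ik(1-v))|\lesssim\frac{\Gamma((n+1)/s)}{n!}\leq C^{n+1}(n!)^{1/s-1}\,,
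$$
and again $k\in Z$. Finally, complex conjugation and the reflection $p_3\mapsto-p_3$ show that $\cC(t,k)$ is real. So the Taylor coefficients at $ik$ are the conjugates of those at $-ik$.
\end{proof}

\section{Kernel estimates (Proof of Lemmas \ref{KX} and \ref{KW})}\label{kernel}
\subsection{Reduction to one dimension}
Let $\Phi\geq0$ be a function of the four energies, and put $P=|p+p_*|$. Integration over $p'$ and $p'_*$ against the delta functions gives $(2\pi/P)\int_{|r'-r'_*|\leq P}\Phi\,dr'$. After integration over the azimuth, $d\pi_*=(2\pi/r)P\,dP\,dr_*$ with $|r-r_*|\leq P\leq r+r_*$. For fixed energies, $P$ thus runs over an interval of length $2\min(r,r_*,r',r'_*)$. We recover the classical formula
\begin{equation}\label{minformula}
\int\Phi\,d\Omega=\frac{8\pi^2}r\int_0^\infty\!\!\int_0^{r+r_*}\min(r,r_*,r',r'_*)\,\Phi\,dr'\,dr_*\,,\qquad r'_*=r+r_*-r'\,.
\end{equation}

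For $l\geq0$ define the positive operator
$$
K_l^+f=\kappa\int(1+r_*)^l\big(m'm'_*f_*+2m_*m'_*f'\big)\,d\Omega=\int\mathsf k_l(p,q)f(q)\,d\pi(q)\,.
$$
The kernel $\mathsf k_l$ is obtained by integrating out the two momenta on which $f$ does not depend, and it is rotation invariant. In this section
$$
s=|q|\,,\qquad u=\min(r,s)\,,\qquad w=|r-s|\,.
$$
By \eqref{minformula}, $K_l^+f=r^{-1}\int_0^\infty J_l(r,s)f(s)\,ds$ for radial $f$, where
\begin{equation}\label{J}
\begin{aligned}
\frac{J_l(r,s)}{16\pi^2\kappa}&=(1+s)^l\int_0^{(r+s)/2}\min(u,x)\,m(x)m(r+s-x)\,dx\\
&\quad+\int_0^\infty\big(1+x+(s-r)_+\big)^l\min(u,x)\,m(x)m(x+w)\,dx\,.
\end{aligned}
\end{equation}

\begin{lemma}
We have
\begin{equation}\label{Jbound}
J_l(r,s)\leq C_l\big(1+(s-r)_+\big)^le^{-w/2}\min(1,u)^{3/4}\big(1+w^{-3/4}+e^{-u/2}w^{5/4}\big)\,.
\end{equation}
\end{lemma}
\begin{proof}
We use $m(x)\leq e^{-x/2}(1+1/x)$. Since $\min(u,x)\leq u^{3/4}x^{1/4}$ and $r+s=w+2u$, the first integral in \eqref{J} is
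$$
\lesssim e^{-w/2}e^{-u}u^{3/4}\big((w+2u)^{-3/4}+(w+2u)^{5/4}\big)\,.
$$
Together with $1+s\leq(1+u)(1+(s-r)_+)$, this gives the bound for the first term. In the second integral we use $\min(u,x)\leq\min(1,u)^{3/4}(x^{1/4}+x)$ and
\[
\int_0^\infty(1+x)^l(x^{1/4}+x)\Big(1+\frac1x\Big)\Big(1+\frac1{x+w}\Big)e^{-x}dx\lesssim1+w^{-3/4}\,.\qedhere
\]
\end{proof}

Let $\mathsf a(p,q)$ be a kernel, taken with respect to $d\pi(q)$, such that $|\mathsf a|\leq\Xi(r,s)\mathsf k_l$. For fixed $r$ and $s$, Schur's test shows that $\mathsf k_l$ has norm at most $J_l/(rs)$ on $L^2(\mathbb S^2)$. Consequently the operator with kernel $\mathsf a$ satisfies
\begin{equation}\label{radial}
\|\mathsf a\|_{X\to X}\leq\Big\|\frac{\Xi J_l}{\sqrt{rs}}\Big\|_{\rm op}\,,\qquad\|\mathsf a\|_{L^2\to L^2}\leq\Big\|\frac{\Xi J_l}s\Big\|_{\rm op}\,,
\end{equation}
where $\|\cdot\|_{\rm op}$ is the norm of an integral operator on $L^2(0,\infty)$. The same holds for any other non-negative rotation invariant kernel in place of $\mathsf k_l$. We shall estimate $\|\cdot\|_{\rm op}$ by Young's inequality, by the Hilbert--Schmidt norm, or by the following fact \cite[Theorem 319]{HLP}: a kernel $H\geq0$ that is homogeneous of degree $-1$ satisfies
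\begin{equation}\label{hom}
\|H\|_{\rm op}\leq\int_0^\infty H(1,s)s^{-1/2}ds\,.
\end{equation}

\subsection{Proof of Lemma \ref{KX}}
(i) By \eqref{sector}, the kernel of $K_\theta$ is bounded by a constant times $\mathsf k_0(p/2,q/2)$. After a dilation it suffices to treat a kernel with $|\mathsf a|\leq\mathsf k_0$. From \eqref{Jbound},
\begin{equation}\label{JX}
\frac{J_0}{\sqrt{rs}}\lesssim\max(r,s)^{-1/2}\min(1,u)^{1/4}w^{-3/4}e^{-w/4}\,.
\end{equation}
The right side is at most $\max(r,s)^{-1/2}u^{1/4}w^{-3/4}$, which defines a bounded operator by \eqref{hom}. On $\{\max(r,s)\geq R\}$ it is at most $R^{-1/2}w^{-3/4}e^{-w/4}$, which has norm $\lesssim R^{-1/2}$.

To prove that $\mathsf a\one_{\{s\geq R\}}$ is compact, we discard the parts where $\max(r,s)$ is large or $w$ is small. By \eqref{JX} these have small norm. The remaining set of $(r,s)$ is bounded, and $J_0/\sqrt{rs}$ is bounded on it. By dominated convergence and \eqref{radial}, the part of $\mathsf a$ over this set on which $\mathsf k_0>N$ tends to zero in norm as $N\to\infty$. What is left is a bounded kernel on a set of finite measure, which is Hilbert--Schmidt.

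(ii) The function $xm(x)$ is even and analytic near $0$. So $m_\theta(x)=e^\theta m(e^\theta x)$ satisfies $|m_\theta(x)-m(x)|\lesssim e^{-x/4}$, and
$$
|m_\theta(x)m_\theta(x')-m(x)m(x')|\lesssim e^{-x/4}(1+1/x)\,,\qquad0<x\leq x'\,.
$$
We put this bound in place of the products of $m$ in \eqref{J}, with $l=0$. Both integrals are then $\lesssim u^{3/4}$. Since $u^{3/4}/\sqrt{rs}$ is square integrable on $(0,1)^2$, the assertion follows from \eqref{radial}.

(iii) The integral is $\lesssim r^{-1}\int_{1/4}^\infty J_0(r,s)m(s)\,ds\lesssim r^{-1/4}$, by \eqref{Jbound}.\qed

\subsection{Proof of Lemma \ref{KW}}
We use the second inequality in \eqref{radial}, always with $r\geq2$.

(i) Here $W(r)/W(s)\leq e^{\vartheta w}$, and
$$
e^{\vartheta w}J_0/s\leq C_\eps e^{-\eps w/2}w^{-3/4}\min(1,s)^{3/4}/s\,.
$$
Let $r\geq r_1$. For $s\geq r/2$ this is $\lesssim r_1^{-1}w^{-3/4}e^{-\eps w/2}$. For $s<r/2$ it is $\lesssim e^{-\eps r/4}s^{-1/4}$, and the Hilbert--Schmidt norm of this part is $O(r_1^{-1})$.

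(ii) The quantity $y$ is conserved in collisions and $0\leq y\leq2r$. So for $q=p_*$ and for $q=p'$,
$$
1+y(q)\leq(1+y(p))(1+2r_*)\,.
$$
It therefore suffices to bound $K_l^+$ with the radial weight $e^{r/2}(1+r)^{-\si}$. For $s\geq r$ the quotient of the weights is bounded, and
\begin{equation}\label{sabove}
J_l/s\lesssim r^{-1}w^{-3/4}e^{-w/4}\,.
\end{equation}
For $s<r$, since $\si\geq2$, the weighted kernel is at most
\begin{equation}\label{sbelow}
H_l:=e^{w/2}\Big(\frac{1+s}{1+r}\Big)^2\frac{J_l}s\lesssim w^{-3/4}\one_{\{w\leq1\}}+r^{-1}+r^{-3/4}s^{-1/4}e^{-s/4}\,.
\end{equation}
On $\{r\geq2,\ s<r\}$ the first term is controlled by Young's inequality and the second by \eqref{hom}. The third is Hilbert--Schmidt.

(iii) Let $r\geq\si\geq4$. For $s\geq r$ we have $W_\si(r)\leq W_\si(s)$, so by \eqref{sabove} this part has norm $\lesssim1/\si$. Let $s<r$. For $x\leq r$, the number $\min(\frac12,\frac\si x)$ is at least $\frac4{x+8}$ and at least $\frac\si{2r}$. It is thus at least their mean, and
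$$
e^{-w/2}\frac{W_\si(r)}{W_\si(s)}\leq\exp\Big(-\int_s^r\min\Big(\frac12,\frac\si x\Big)dx\Big)\leq\Big(\frac{s+8}{r+8}\Big)^2e^{-\si w/(4r)}\,.
$$
For $s<r/2$ the weighted kernel is therefore $\lesssim e^{-\si/8}H_0$, and \eqref{sbelow} applies. For $r/2\leq s<r$ we have $w\leq s=u$, so by \eqref{Jbound} it is
$$
\lesssim\si^{-1}w^{-3/4}\one_{\{w\leq1\}}+r^{-1}e^{-\si w/(4r)}\,.
$$
On this region both terms have norm $\lesssim1/\si$, the second by \eqref{hom}.\qed

\section{Collision frequency and coercivity (Proof of Lemmas \ref{freq} and \ref{coercive})}\label{coer}
\subsection{Proof of Lemma \ref{freq}}
(i) By scaling, for $\zeta>0$,
\begin{equation}\label{hscale}
h(\zeta)=\frac{\kappa\zeta^2}{m(\zeta)}\int m(\zeta r_*)m(\zeta r')m(\zeta r'_*)\,d\Omega\,,\qquad\text{where }|p|=1\,.
\end{equation}
For $r\leq1$, the inequalities $hm\leq K_0^+m$ and $m(s)\leq1/s$, together with \eqref{Jbound}, give
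$$
h(r)\lesssim\int_0^\infty\min(r,s)^{3/4}|r-s|^{-3/4}\frac{ds}s\,.
$$
The last integral is finite and independent of $r$. As $\zeta\downarrow0$, $\zeta m(\zeta x)$ increases to $1/x$. By \eqref{hscale} and monotone convergence, $h$ has a finite positive limit at $0$.

For $r\geq1$ we use \eqref{minformula} and conservation of energy to write
\begin{align*}
h(r)&=8\pi^2\kappa(1-e^{-r})\int_0^\infty n_B(r_*)I(r,r_*)\,dr_*\,,\\
I(r,r_*)&=\frac2r\int_0^{(r+r_*)/2}\frac{\min(r,r_*,x)\,dx}{(1-e^{-x})(1-e^{-(r+r_*-x)})}\,.
\end{align*}
The integrand of $I$ is $\lesssim r_*+(r_*/x)^{1/2}$, so $I\lesssim r_*^{1/2}(1+r_*)^{3/2}$. Also $I\to r_*$ as $r\to\infty$. Hence $h$ is bounded, and it tends to $8\pi^2\kappa\int_0^\infty xn_B(x)\,dx=\ga$.

By \eqref{sector}, formula \eqref{hscale} defines a holomorphic function on $|\arg\zeta|<\pi/4$, with $|h(\zeta)|\lesssim h(\re\zeta)$. Apply Vitali's theorem to the functions $\zeta\mapsto h(t\zeta)$ as $t\to0$ and as $t\to\infty$. This gives the two limits in the smaller sector. It also shows that $r\,\partial_rh(r)\to0$ at both ends.

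(ii) Let $g(x)=\frac x2\coth\frac x2=-x\,\partial_x\log m(x)$. By \eqref{hscale}, $\nu(\zeta)$ is the integral of a positive function whose derivative with respect to $\log\zeta$ is that function times
$$
1-g(\zeta r_*)-g(\zeta r')-g(\zeta r'_*)+g(\zeta)\,.
$$
The function $g\geq1$ is increasing, and $g(x)/x$ is strictly decreasing. Since $1\leq r'+r'_*$, we have
$$
g(\zeta)\leq g(\zeta r'+\zeta r'_*)<g(\zeta r')+g(\zeta r'_*)\,.
$$
So the factor above is negative, and $\partial_r\nu<0$ on $(0,\infty)$. As $r\,\partial_r\log\nu\to-1$ at $0$ and at $\infty$, we get $r\,\partial_r\log\nu\leq-2c_0$ for some $c_0>0$.

By Cauchy's estimates, $|h(e^\xi)|$ is bounded below on a thin strip around the real axis, and the first two derivatives of $\xi\mapsto\log\nu(e^\xi)$ are bounded there. Thus
$$
\arg\nu(e^{i\tau}r)=\tau\,r\,\partial_r\log\nu(r)+O(\tau^2)
$$
uniformly in $r$. This proves (ii), after decreasing $c_0$ if necessary.\qed

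\subsection{Proof of Lemma \ref{coercive}}
Let $\mathcal N=\mathrm{span}\{1,p_0,p_1,p_2,p_3\}$.

\noindent\underline{\it Step 1: Classical statistics.}
For $\chi\in L^2(e^{-r}d\pi)$ we have
\begin{equation}\label{classical}
\min_{P\in\mathcal N}\int e^{-r}|\chi-P|^2d\pi\lesssim\iint e^{-r-r_*}|\Delta\chi|^2\,d\Omega\,d\pi\,.
\end{equation}
This follows from the eigenvalues found by Denicol and Noronha \cite{DN}. We include a short proof, which uses the spinor parametrization of phase space known from the theory of scattering amplitudes (see for instance \cite{HM}).

To a column vector $\zeta\in\C^2$ associate the momentum $p$ given by
$$
2\zeta\zeta^\dagger=\begin{pmatrix}r+p_3&p_1-ip_2\\p_1+ip_2&r-p_3\end{pmatrix}\,,\qquad r=|\zeta|^2\,.
$$
If $\zeta$ has density proportional to $e^{-|\zeta|^2}$, the law of $p$ is proportional to $e^{-r}d\pi$. Let $\zeta,\zeta_*$ be two independent vectors of this kind. Put $(\zeta',\zeta'_*)=(\zeta,\zeta_*)U$, where $U\in U(2)$ is independent and Haar distributed. This preserves $\zeta\zeta^\dagger+\zeta_*\zeta_*^\dagger$, that is, energy and momentum.

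Given $\zeta$ and $\zeta_*$, the law of $(p',p'_*)$ is the invariant two-body measure appearing in $d\Omega$, divided by its total mass $2\pi$. Indeed, left multiplication by $SL(2,\C)$ acts by Lorentz transformations, so we may assume that the matrix $(\zeta,\zeta_*)$ is a multiple of the identity. Then $p'=-p'_*$ is uniform on a sphere, as required. So the joint law of the four momenta is proportional to $e^{-r-r_*}d\Omega\,d\pi$.

Expand $\chi$ in Hermite polynomials on $\C^2=\R^4$. Each homogeneous component is invariant under $\zeta\mapsto e^{i\phi}\zeta$, so only components $\chi_n$ of even degree $2n$ occur, and $\chi_0+\chi_1\in\mathcal N$. We have $\zeta'=U_{11}\zeta+U_{21}\zeta_*$, with $|U_{11}|^2$ uniform on $[0,1]$. Mehler's formula gives
$$
\mathbb E[\chi_n(\zeta')\,|\,\zeta]=\mathbb E|U_{11}|^{2n}\,\chi_n(\zeta)=\frac{\chi_n(\zeta)}{n+1}\,.
$$
Therefore
$$
\mathbb E|\Delta\chi|^2=4\,\mathbb E[\bar\chi\,\Delta\chi]=4\sum_{n\geq1}\frac{n-1}{n+1}\,\mathbb E|\chi_n|^2\geq\frac43\,\mathbb E|\chi-\chi_0-\chi_1|^2\,,
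$$
which is \eqref{classical}.

\noindent\underline{\it Step 2: Summation over temperatures.}
Let $f\in\cD$ and $\chi=f/m$. Then $\chi\in L^2(e^{-r}d\pi)$. For $j\geq0$ define
$$
|\chi|_j^2=4^j\int e^{-2^jr}|\chi|^2d\pi\,.
$$
Let $P_j$ be the orthogonal projection of $\chi$ onto $\mathcal N$ for this norm, and put $d_j=|\chi-P_j|_j$. With $E=r+r_*$, the bound $m(x)\geq e^{-x/2}\max(1,1/x)$ gives
$$
mm_*m'm'_*\geq e^{-E}\max(1,E^{-4})\gtrsim\sum_{j\geq0}16^je^{-2^jE}\,.
$$
We apply \eqref{classical}, rescaled by $2^j$, to each term and obtain $\sum_jd_j^2\lesssim\cQ(f)$.

If $f$ is odd, then all $P_j$ vanish. Since $m^2\lesssim\sum_j4^je^{-2^jr}$, we conclude that $\|f\|_X^2\lesssim\cQ(f)$.

In general, $|P_{i+1}-P_i|_{i+1}\leq d_{i+1}+2d_i$. For $P=\alpha+\sum_l\beta_lp_l\in\mathcal N$, the norm $|P|_j$ is comparable to $|\alpha|+2^{-j}|\beta|$. Hence $|P|_j\lesssim|P|_i$ for $j\geq i$, and
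$$
|\chi-P_0|_j^2\lesssim\Big(\sum_{i\leq j}d_i\Big)^2\lesssim(j+1)\,\cQ(f)\,.
$$
Since $\min(1,r)^{3/4}m^2\lesssim\sum_j2^{-3j/4}4^je^{-2^jr}$, this gives $\tn{f-mP_0}^2\lesssim\cQ(f)$. The form $\cQ$ vanishes on $m\mathcal N\subset L^2$, so we also obtain $\Ker L=m\mathcal N$.\qed

\end{document}
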